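# A short proof of Khoroshkin's Koszulness criterion for properads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin gave a criterion, in terms of twisted associative algebras, for a quadratic dioperad to be Koszul and for the properadic envelope of its dual to be Koszul. We prove both statements with two filtrations. The new step is an induction in which tokens are placed on the inputs of a graph and removed one at a time. Each removal splits off at most one rooted tree. We also include the application to quadratic Poisson structures.

## 1. Introduction

We work with graded vector spaces over a field $\mathbb K$ of characteristic zero and use the Koszul sign rule. For a dioperad $\mathcal D$, let $\mathcal D(I,O)$ be the space of operations with input set $I$ and output set $O$. Put
$$
A(I,O)=\mathcal D(I\sqcup\{a\},O\sqcup\{o\}),\qquad
M(I,O)=\mathcal D(I\sqcup\{a,b\},O\sqcup\{o\}).
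$$
Plugging the marked output into the marked input makes $A=\partial_{\rm in}\partial_{\rm out}\mathcal D$ a twisted associative algebra and $M=\partial_{\rm in}^2\partial_{\rm out}\mathcal D$ a right $A$-module.

Write $\mathsf U$ for the properadic envelope. Write $\mathcal D_0$ for the properad obtained from $\mathcal D$ by declaring all compositions of positive genus to be zero.

**Theorem 1** (Khoroshkin [K1, Theorem A and §2.3]). *Let $\mathcal D$ be a quadratic dioperad generated by $E$, where $E(I,O)=0$ if $I$ or $O$ is empty.*

1. *If $A$ is quadratic, generated by $\partial_{\rm in}\partial_{\rm out}E$, and Koszul, then $\mathcal D$ is Koszul.*
2. *If moreover $M$ is quadratic, generated by $\partial^2_{\rm in}\partial_{\rm out}E$, and Koszul, then $\mathsf U(\mathcal D^!)$ is a quadratic Koszul properad. More precisely, $\Omega(\mathcal D_0^*)\to\mathsf U(\mathcal D^!)$ is a quasi-isomorphism and $\mathsf U(\mathcal D^!)^!=\mathcal D_0$.*

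As usual when linear duals are taken, $E$ is finite-dimensional in each arity in part 2. We use this only to dualize in Section 5.

### Previous work

Koszul duality is due to Gan [G] for dioperads and to Vallette [V] for properads. Merkulov and Vallette [MeV, §5.6] showed that $\mathsf U$ is not exact, and studied the resolutions that it preserves. For Lie bialgebras, the passage to higher genus was made by Kontsevich and by Markl and Voronov [MaV], using a filtration that counts directed paths.

The only proof of Theorem 1 that I know is the one in [K1]. The later paper [K2] gives Gröbner basis methods at the level of dioperads.

The proof in [K1] has eight filtration steps. Three concern trees (§2.2 there). The other five concern general graphs (§2.3 there). They filter successively by reachable vertices, by uniquely reachable vertices, by the number of sources, by reachability from each source in turn, and again by uniquely reachable vertices.

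### What is new

We keep Khoroshkin's filtration of rooted trees by a path, which accounts for two of those steps, and reprove it as Lemma 3. **The other six steps are replaced by a single filtration, in Proposition 4.** It takes place within one family of complexes and serves for both parts of the theorem.

This also removes a delicate choice. In [K1] one orders the sources and selects two marked inputs at a source, although the differential can bring further marked inputs to that source. Here the relevant inputs are determined by the graph and the removed token. We induct on weight rather than on loop order, so generators of arity $(1,1)$ need no special treatment.

Several ideas come from [K1]: cutting along edges frozen by a filtration, looking at vertices reached by a unique path, and considering graphs in which every source has two marked inputs. No result of [K1] is assumed.

## 2. The graph complex

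From now on $\mathcal D=\mathbb K\,\mathrm{id}\oplus\overline{\mathcal D}$, with $\overline{\mathcal D}=\bigoplus_{w\ge1}\mathcal D^{(w)}$, is any weight-graded dioperad generated by $E=\mathcal D^{(1)}$. We assume that $E(I,O)$, and hence $\mathcal D(I,O)$, vanishes if $I$ or $O$ is empty. We will not need $\mathcal D$ to be quadratic.

### Graphs

A *graph* is a finite directed graph without directed cycles, with labelled input and output legs attached to its vertices. It may be disconnected or empty and may have parallel edges. *Edge* always means internal edge. Every vertex must have at least one incoming edge or leg and at least one outgoing edge or leg.

A *source* is a vertex with no incoming edge. Every vertex is reachable from a source, and every source has an input leg. A *forest* is a graph of genus (first Betti number) zero.

An edge $e\colon u\to v$ is *contractible* if it is the only directed path from $u$ to $v$. Equivalently, contracting it creates no directed cycle. We only ever contract contractible edges.

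Summing over isomorphism classes of graphs with legs $(I,O)$, set
$$
G(I,O)=\bigoplus_{\Gamma}\Big(\bigotimes_{v\in\Gamma}s\overline{\mathcal D}(\mathrm{in}(v),\mathrm{out}(v))\Big)_{\operatorname{Aut}\Gamma}.
$$
The differential $d$ is the sum, over all contractible edges, of the maps that contract the edge and compose its two decorations.

The connected graphs form the reduced properadic bar complex $\mathsf B(\mathcal D_0)$ of [V]. The trees form the dioperadic bar complex of $\mathcal D$. On a disconnected graph, $d$ acts by the Leibniz rule. It preserves the genus and the partition of the legs into connected components.

### Purity

The *weight* of a decorated graph is the sum of the weights of its decorations. Its *excess*, or syzygy degree, is its weight minus its number of vertices. The excess is nonnegative, and it is zero exactly when all decorations lie in $E$. The differential preserves weight and raises excess by one.

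Call a complex *pure* if it has no homology in positive excess. Purity passes to direct sums, direct summands, tensor products (by the Künneth formula), and coinvariants of finite groups (by Maschke's theorem). A complex is pure if it has a filtration, finite in each weight, whose associated graded complex is pure.

### The hypotheses

A *rooted tree* is a graph with a vertex, the *root*, from which every vertex is reached by exactly one directed path. Input legs may be attached to any vertex. For $\emptyset\ne J\subseteq I$ and $o\in O$, define two subcomplexes of $G(I,O)$:

- $T_J(I,O)$ is spanned by the rooted trees with all legs of $J$ at the root.
- $L_{J,o}(I,O)$ is spanned by the *chains* $v_1\to\dots\to v_n$, $n\geq1$, with all legs of $J$ at $v_1$ and with $o$ at $v_n$.

For $k\in\{1,2\}$, consider the condition
$$
L_{J,o}(I,O)\text{ is pure for all } I,O,o \text{ and all } J \text{ with } 1\le |J|\le k. \tag{$\mathrm P_k$}
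$$

By definition, $L_{\{a\},o}$ is the reduced bar complex of $A$. Up to a shift, $L_{\{a,b\},o}$ is the bar complex of $A$ with coefficients in $M$. Koszulness of $A$ or $M$ says that the corresponding bar homology is concentrated in the span of words all of whose letters are generators. With the generators specified in Theorem 1, these words are the chains of excess zero.

Thus the hypothesis of part 1 gives $(\mathrm P_1)$, and the hypotheses of part 2 give $(\mathrm P_2)$.

## 3. From chains to rooted trees

Both of our filtrations have the following form. Let $X\subseteq G(I,O)$ be spanned by a class of graphs closed under isomorphism and contraction. Suppose that the vertices of each graph $\Gamma$ in the class are divided into a *top* and a *bottom*, invariantly under isomorphisms, with no edge going from bottom to top.

Edges from top to bottom are called *crossing*. Numbering them by $[c]=\{1,\dots,c\}$ and cutting them gives a top graph $\Gamma^+$ and a bottom graph $\Gamma^-$.

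**Lemma 2.** *Assume that*

- *(a) contracting a non-crossing edge sends top vertices to top vertices and bottom vertices to bottom vertices;*
- *(b) the contractions of crossing edges either all strictly increase, or all strictly decrease, the weight of the top.*

*Then $X$ has a filtration, finite in each weight, such that $\operatorname{gr}X$ is the subcomplex of*
$$
\bigoplus_{c\ge0}\ \bigoplus_{\substack{I=I^+\sqcup I^-\\ O=O^+\sqcup O^-}}
\Big(G(I^+,O^+\sqcup[c])\otimes G(I^-\sqcup[c],O^-)\Big)_{S_c}
$$
*spanned by the pairs $(\Gamma^+,\Gamma^-)$ that arise from the class.*

*Proof.* Filter by the weight of the top. By (a) and (b), the terms of $d$ that survive in $\operatorname{gr}X$ are exactly the contractions of non-crossing edges.

A graph with numbered crossing edges is the same thing as a pair $(\Gamma^+,\Gamma^-)$. Forgetting the numbering amounts to taking $S_c$-coinvariants.

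No edge goes from bottom to top, so a directed path with both ends in one part stays in that part. Hence a non-crossing edge is contractible in $\Gamma$ if and only if it is contractible in its own part. The surviving differential is therefore that of the tensor product. ∎

**Lemma 3.** *If $(\mathrm P_k)$ holds, then $T_J(I,O)$ is pure whenever $1\le|J|\le k$.*

*Proof* (following [K1, §2.2]). Induct on the weight. If $O=\emptyset$, the complex is zero. Otherwise fix $o\in O$, and let the top be the path from the root to the vertex carrying $o$.

Contracting an edge of this path, or an edge disjoint from it, respects the division into top and bottom. Contracting a crossing edge absorbs a bottom vertex into the path and so increases its weight. Thus Lemma 2 applies.

The top is an arbitrary chain from $J$ to $o$. The bottom is an arbitrary disjoint union of $c$ rooted trees, the $j$-th having the leg $j\in[c]$ at its root. So $\operatorname{gr}T_J$ is obtained by direct sums and coinvariants from complexes
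$$
L_{J,o}\otimes T_{\{1\}}\otimes\dots\otimes T_{\{c\}}.
$$
The first factor is pure by $(\mathrm P_k)$. It has positive weight, so the other factors are pure by induction. ∎

## 4. From rooted trees to all graphs

Given a function $m\colon I\to\mathbb Z_{\ge0}$, place $m(i)$ *tokens* on the input leg $i$. For a vertex $v$, let
$$
f_m(v)=\sum_{i\in I}m(i)\cdot\#\{\text{directed paths from the leg } i\text{ to }v\}.
$$
Equivalently,
$$
f_m(v)=\#\{\text{tokens on the legs at }v\}+\sum_{\text{edges }u\to v}f_m(u). \tag{1}
$$
This function is monotone in two ways.

- **(M1)** It does not decrease along edges, by (1).
- **(M2)** It does not decrease under contraction: if $\bar v$ is the image of $v$, then $f_m(\bar v)\ge f_m(v)$. Indeed, distinct paths from $i$ to $v$ have distinct images.

Define two subspaces of $G(I,O)$:
$$
\begin{aligned}
X_1(m)&=\text{the span of the forests with } f_m\ge1\text{ at every vertex},\\
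X_2(m)&=\text{the span of the graphs with } f_m\ge2\text{ at every vertex}.
\end{aligned}
$$
They are subcomplexes by (M2).

**Proposition 4.** *Let $k\in\{1,2\}$. If all the complexes $T_J$ with $1\le|J|\le k$ are pure, then $X_k(m)$ is pure for all $I$, $O$ and $m$.*

*Proof.* Induct on the weight and, for fixed weight, on the number of tokens. If there are no tokens, only the empty graph can occur, and it has excess zero.

Otherwise remove one token, say from the leg $a$, and call the resulting function $m'$. Write $f=f_m$ and $f'=f_{m'}$. For a graph $\Gamma$ in $X_k(m)$, define
$$
\text{top}=\{v: f'(v)<k\}.
$$
By (M1), no edge goes from bottom to top.

**Step 1: the shape of the top.** We claim that if the top is nonempty, then

> $(*)$ $\Gamma^+$ is a rooted tree containing the leg $a$, and it carries exactly $k$ tokens of $m$, all at its root.

Every top vertex is reachable from a source of $\Gamma$ lying in the top. Let $r$ be any such source. The numbers $f(r)$ and $f'(r)$ count the tokens at $r$ before and after the removal, and $f(r)\ge k>f'(r)$. So $a$ is attached to $r$, and $f'(r)=k-1$. In particular $r$ is unique, and every top vertex $v$ is reachable from $r$.

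The path from $r$ to $v$ is unique. For $k=1$ this holds because $\Gamma$ is a forest. For $k=2$, two paths would give $f'(v)\ge2$.

Finally, a token at a top vertex $v\neq r$ would give $f'(v)\ge(k-1)+1$, which is impossible. This proves $(*)$.

Note that $f=k$ and $f'=k-1$ throughout any tree that satisfies $(*)$ and receives no edges from outside.

**Step 2: Lemma 2 applies.** By (M2), every contraction sends bottom vertices to bottom vertices. Contracting a crossing edge therefore moves its top end into the bottom, and strictly decreases the weight of the top. This is (b).

Contracting an edge of the bottom does not change $f'$ on the top. Contracting an edge of the top preserves $(*)$, so $f'$ remains $k-1$ there. This is (a).

**Step 3: the associated graded complex.** The graphs with empty top span $X_k(m')$, which is pure by induction on the number of tokens.

Suppose that the top is nonempty. Each crossing edge contributes $k-1$ to the recursion (1) for $f'$. Define $m''$ on the inputs $I^-\sqcup[c]$ of $\Gamma^-$ by
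$$
m''=m\ \text{ on } I^-,\qquad m''=k-1\ \text{ on }[c].
$$
Then $f'$ agrees on the bottom with $f_{m''}$ computed in $\Gamma^-$. Hence $\Gamma^-$ lies in $X_k(m'')$.

Conversely, glue any tree satisfying $(*)$ to any graph of $X_k(m'')$ along $[c]$. Then $f=k$ and $f'=k-1$ on the tree, while $f\ge f'\ge k$ on the other vertices. So $f\geq k$ everywhere, and the tree is exactly the top. For $k=2$, Lemma 2 now gives
$$
\operatorname{gr}X_k(m)\;\cong\;X_k(m')\ \oplus\ \bigoplus\Big(T_J(I^+,O^+\sqcup[c])\otimes X_k(m'')\Big)_{S_c}. \tag{2}
$$
The sum runs over $c\geq0$ and over the decompositions of $I$ and $O$ in which $I^+$ contains $a$ and carries exactly $k$ tokens. Here $J=\{i\in I^+:m(i)>0\}$, so $1\le|J|\le k$.

For $k=1$, the glued graph must also be a forest. This means that no component of $\Gamma^-$ contains two legs of $[c]$. Since $d$ preserves the partition of the legs into components, $\operatorname{gr}X_1(m)$ is a direct summand of the right side of (2).

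In both cases $T_J$ is pure by hypothesis. It has positive weight, so the factor $X_k(m'')$ is pure by induction on the weight. Thus the right side of (2) is pure, and so is $X_k(m)$. ∎

**Remark.** For $k=2$, the root in $(*)$ has either one leg with two tokens or two legs with one token each. These two cases correspond to $A$ and $M$ in Theorem 1. The converse of Proposition 4 also holds: if $m$ has support $J$ and $k$ tokens in all, then $T_J$ is the direct summand of $X_k(m)$ spanned by trees.

## 5. Proof of Theorem 1

Let $R$ be the space of weight-two relations of $\mathcal D$. When $E$ is finite-dimensional in each arity, $\mathcal D^!$ is the dioperad generated by $(sE)^*$ with relations $R^\perp$. Other conventions differ from this one by a suspension. Suspending $\mathcal D$ only tensors each $L_{J,o}(I,O)$ with a line, so it does not affect $(\mathrm P_k)$.

By the end of Section 2, Theorem 1 follows from the next statement.

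**Theorem 5.** *Let $\mathcal D$ be as in Section 2.*

1. *If $(\mathrm P_1)$ holds, then the dioperadic bar complex of $\mathcal D$ is pure, that is, $\mathcal D$ is Koszul.*
2. *If $(\mathrm P_2)$ holds, then $\mathsf B(\mathcal D_0)$ is pure. If also $E$ is finite-dimensional in each arity, then all conclusions of Theorem 1(2) hold.*

*Proof.* Put $k$ tokens on every input. Every vertex is reachable from an input, so $f_m\ge k$ holds automatically. Thus $X_1(m)$ is spanned by all forests, and $X_2(m)=G(I,O)$. Under $(\mathrm P_k)$, the complex $X_k(m)$ is pure by Lemma 3 and Proposition 4. Its connected part is a direct summand. This proves both purity statements.

It remains to dualize. This is formal (compare [MeV, §5.6]), and we give the details.

**The resolution.** For fixed legs, weight and genus, $\mathsf B(\mathcal D_0)$ is finite-dimensional. Dualizing these pieces gives the cobar construction $\Omega(\mathcal D_0^*)$, whose homology is therefore concentrated in excess zero.

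That homology is the free properad on $(sE)^*$ modulo the ideal generated by the differentials of the weight-two generators. These differentials span $R^\perp$. Since the left adjoint $\mathsf U$ preserves presentations, the quotient is the quadratic properad $\mathcal P=\mathsf U(\mathcal D^!)$. Hence
$$
\Omega(\mathcal D_0^*)\longrightarrow\mathcal P \tag{3}
$$
is a quasi-isomorphism.

**The quadratic dual.** The relations of $\mathcal P$ have genus zero. So $\mathcal Q=\mathcal P^!$ is generated by $E$, subject to $R$ and to the vanishing of all two-vertex graphs with more than one edge. There is a surjection $\mathcal Q\to\mathcal D_0$, bijective in weights at most two. We show by induction that it is injective in each weight $w\ge3$.

By the inductive hypothesis, the weight-$w$ parts of $\mathsf B(\mathcal Q)$ and $\mathsf B(\mathcal D_0)$ can differ only in their one-vertex terms. Let $x\in\mathcal Q^{(w)}$ map to zero. Since $\mathcal Q$ is generated in weight one, we have $sx=dy$ in $\mathsf B(\mathcal Q)$, where $y$ is a combination of two-vertex graphs.

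In $\mathsf B(\mathcal D_0)$, the element $y$ is a cycle of excess $w-2>0$. By purity, $y=dz$ for a combination $z$ of three-vertex graphs. The same equation holds in $\mathsf B(\mathcal Q)$, so $sx=d^2z=0$.

Thus $\mathcal P^!=\mathcal D_0$, and $\mathcal D_0^*$ is the Koszul dual coproperad of $\mathcal P$. The quasi-isomorphism (3) then says exactly that $\mathcal P$ is Koszul. ∎

## 6. Quadratic Poisson structures

For completeness we derive the main application in [K1], a question that arose in [KM].

The properad $\mathcal{QP}ois$ has one generator $\pi$, of degree zero, with two symmetric inputs and two antisymmetric outputs. Its relation is $[\pi,\pi]=0$. That is, the one-edge composite of $\pi$ with itself vanishes after symmetrizing the inputs and antisymmetrizing the outputs.

**Corollary 6** ([K1]). *The properad $\mathcal{QP}ois$ is Koszul.*

*Proof.* We construct the dual dioperad and verify $(\mathrm P_2)$.

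**The dual dioperad.** We use the odd Frobenius algebra $H=H^*(S^1)=\Lambda[\theta]$, with $\theta$ in homological degree $-1$. Let $\varphi_n$ be the endomorphism of $H^{\otimes n}=\Lambda[\theta_1,\dots,\theta_n]$ given by multiplication by
$$
\delta_n=(\theta_2-\theta_1)(\theta_3-\theta_2)\cdots(\theta_n-\theta_{n-1}).
$$
The element $\delta_n$ spans the top exterior power of the span of the differences $\theta_i-\theta_j$. So it is antisymmetric, and $\delta_n\theta_i=\delta_n\theta_j$ for all $i,j$. Hence $\varphi_n$ is symmetric in its inputs and antisymmetric in its outputs. By these symmetries and the product formula, every one-edge composite of $\varphi_p$ and $\varphi_q$ is $\pm\varphi_{p+q-1}$.

The $\varphi_n$, with $\varphi_n$ in weight $n-1$, therefore span a dioperad $\mathcal D$ generated by $\varphi_2$. The generator of $\mathcal D^!$ has the degree and symmetries of $\pi$.

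The group $S_3\times S_3$ permutes the nine two-vertex trees transitively up to sign. Their span thus contains the character $\mathrm{triv}\otimes\mathrm{sgn}$ at most once. The line $R^\perp\cong(\mathcal D^{(2)})^*$ has this character, so it is spanned by $[\pi,\pi]$. Hence $\mathsf U(\mathcal D^!)=\mathcal{QP}ois$.

**Condition $(\mathrm P_2)$.** We use the inversion filtration of [K1, §3.2]. Let $J=\{a\}$ or $J=\{a,b\}$. Order the sets $I\setminus\{a\}$ and $O\setminus\{o\}$, putting $b$ first if $J=\{a,b\}$.

A basis of $L_{J,o}(I,O)$ is given by the pairs of ordered partitions $(I_1|\cdots|I_n)$ and $(O_1|\cdots|O_n)$ of these two sets with $|I_j|=|O_j|\ge1$. If $J=\{a,b\}$, we also require $b\in I_1$. The differential is a signed sum of simultaneous merges of adjacent blocks.

List each block in increasing order and concatenate, obtaining a pair of words $(\sigma,\tau)$. The condition $b\in I_1$ says just that $\sigma$ begins with $b$. A merge either preserves $(\sigma,\tau)$ or decreases the total number of inversions. Filtering by this number gives an associated graded complex with one summand for each pair $(\sigma,\tau)$.

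In such a summand, a block boundary is compulsory at each gap where $\sigma$ or $\tau$ has a descent, and optional at every other gap. The differential deletes optional boundaries. If there is no optional gap, the summand lies in excess zero. Otherwise fix an optional gap. Deleting the boundary there exhibits the summand as the cone of an isomorphism, so it is acyclic.

Thus $(\mathrm P_2)$ holds, and Theorem 5 applies. ∎
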